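\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage{tikz}
\usepackage{hyperref}

\allowdisplaybreaks
\setlist{leftmargin=2em,itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bi}{\mathbf i}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp Bounds for Self-Avoiding Walk Counts\\ on Nested Fractal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

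\begin{document}
\maketitle

\begin{abstract}
Let \(c_n\) be the number of \(n\)-step self-avoiding walks from the root
of the one-sided graph of a Lindstr\o m nested fractal.  We prove that
every such graph satisfies \(c_n=\mu^n\exp\{O(n^\theta)\}\) for some
\(\theta<1\).  No assumption on the critical renormalization orbit is
needed, and neither is the one-point intersection condition.  The
estimate is optimal: for every \(\theta<1\) there is a planar nested
fractal with four boundary points for which \(\log(c_n/\mu^n)\) is
infinitely often above \(n^\theta\) and infinitely often below
\(-n^\theta\).  Hence the polynomial bounds that Qiu and Wang obtained
under a boundedness hypothesis are false in general.  We show that they
hold unconditionally when the boundary is a regular simplex.
\end{abstract}

\tableofcontents

\section{Introduction}

The number \(c_n\) of \(n\)-step self-avoiding walks on a lattice grows
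exponentially, at a rate \(\mu\) called the connective constant.  A basic
problem is to determine how far \(c_n\) can be from \(\mu^n\); see Madras
and Slade~\cite{MS}.  On \(\Z^d\), submultiplicativity and the theorem of
Hammersley and Welsh~\cite{HW} give
\[
  \mu^n\le c_n\le\mu^n\exp\{O(\sqrt n)\}.
\]
The upper bound was refined by Hutchcroft~\cite{Hut}, and further
counting bounds in two dimensions appear in~\cite{DGHM,Square}.  The true
correction is expected to be at most polynomial.  For \(d\ge5\) this is a
theorem of Hara and Slade~\cite{HS}.

On finitely ramified fractals the problem can be approached through exact
recursions.  Hattori, Hattori and Kusuoka analyzed the recursion of the
Sierpi\'nski gasket~\cite{HHK90}, and Hattori and Kusuoka deduced that
\(c_n/\mu^n\) lies between two powers of \(n\) on that graph~\cite{HK}.
The three-dimensional gasket is treated in~\cite{HHK93}, and a restricted
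model on the four-dimensional gasket in~\cite{HT}.  These works rest on a
detailed description of the critical orbit of one particular map.

Qiu and Wang~\cite{QW} recently considered all nested fractals in which
two cells of the same level share at most one point.  They proved that
\(\mu\) exists, and that \(\log\mu\) is the inverse temperature above
which a finite vector of boundary-state partition functions stays bounded
as the scale grows.  Under the hypothesis that this vector is also
bounded \emph{at} \(\log\mu\), they proved
\begin{equation}
  A^{-1}n^{-p}\mu^n\le c_n\le An^p\mu^n,\qquad n\ge1,
  \label{eq:poly}
\end{equation}
for some constants \(A\) and \(p\) \cite[Theorem~2]{QW}.  They verified
the hypothesis for regular polygonal gaskets.  Without it, their results
give \(\log c_n=n\log\mu+o(n)\), with no rate.

In this paper we determine what holds without the hypothesis.  Our first
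result is a two-sided stretched-exponential estimate on every nested
fractal graph.  Our second result shows that this estimate cannot be
improved in general, on either side.  In particular, the boundedness
hypothesis can fail, and \eqref{eq:poly} and even the Hammersley--Welsh
bound can fail with it.  Our third result proves \eqref{eq:poly} for
every nested fractal whose boundary is a regular simplex.

We use the setting of~\cite{QW}.  Let \(\cI=\{0,\ldots,M-1\}\) with
\(M\ge2\), and let \(\Psi_i\), \(i\in\cI\), be similitudes of \(\R^d\) with
a common ratio \(\lambda^{-1}<1\) and attractor \(K\).  The fixed point
\(x\) of one of these maps is \emph{essential} if
\(\Psi_i(x)=\Psi_j(y)\) for some \(i\ne j\) and some fixed point \(y\) of
one of the maps.  Let \(V_0\) be the set of essential fixed points, and
assume that \(b=\#V_0\ge2\).  For a word
\(\bi=i_1\cdots i_r\), put \(\Psi_\bi=\Psi_{i_1}\cdots\Psi_{i_r}\).  The
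set \(K_\bi=\Psi_\bi(K)\) is a \emph{level-\(r\) piece}, with boundary
\(\Psi_\bi(V_0)\).  For \(x\ne y\), let \(R_{x,y}\) be the orthogonal
reflection exchanging \(x\) and \(y\).

\begin{definition}[Lindstr\o m~\cite{Lin}]
We call \(K\) a \emph{nested fractal} if:
\begin{enumerate}[label=\textup{(NF\arabic*)},leftmargin=3.5em]
\item some nonempty bounded open set \(\mathcal U\) has pairwise disjoint
  images \(\Psi_i(\mathcal U)\subset\mathcal U\);
\item \(K\) is connected;
\item each \(R_{x,y}\) with \(x,y\in V_0\) maps \(V_0\) to itself and
  permutes the pieces of each level, respecting their boundaries;
\item \(K_i\cap K_j=\Psi_i(V_0)\cap\Psi_j(V_0)\) whenever \(i\ne j\).
\end{enumerate}
\end{definition}

The \emph{one-point intersection condition} asks in addition that two
pieces of the same level share at most one point; see
\cite[Remark~5.25]{Bar}.  It is assumed in~\cite{QW}.  We do not assume it.

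Let \(\delta_0\) be the least distance between two points of \(V_0\), and
let \(F_0\) be the graph on \(V_0\) whose edges are the pairs at distance
\(\delta_0\).  Fix a root \(O\in V_0\), numbering the maps so that
\(\Psi_0(O)=O\), and set
\[
  F_m=\bigcup_{\bi\in\cI^m}\Psi_0^{-m}\Psi_\bi(F_0),
  \qquad
  F_\infty=\bigcup_{m\ge0}F_m .
\]
Throughout, \emph{walk} means self-avoiding walk in \(F_\infty\), and
\(L(w)\) is the number of edges of a walk \(w\).  Let \(c_n\) count the
walks of length \(n\) from \(O\), and let \(u_n\) be the supremum of the
corresponding count over all starting vertices.  Since
\(u_{n+n'}\le u_nu_{n'}\), we may define
\begin{equation}
  \mu=\lim_{n\to\infty}u_n^{1/n}=\inf_{n\ge1}u_n^{1/n},
  \qquad
  \bc=\log\mu .
  \label{eq:mu}
\end{equation}

\begin{theorem}
\label{thm:main}
For every nested fractal there are \(\theta<1\) and \(C<\infty\) such that
\[
  \mu^n\exp\{-Cn^\theta\}\le c_n\le u_n\le\mu^n\exp\{Cn^\theta\},
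  \qquad n\ge1.
\]
\end{theorem}

In particular \(c_n^{1/n}=\mu+O(n^{\theta-1})\).  This makes
\cite[Theorem~1]{QW} quantitative and frees it from the one-point
condition.  The exponent \(\theta\) depends on the fractal, and the next
theorem shows that it must.

\begin{theorem}
\label{thm:sharp}
For every \(\theta<1\) there is a nested fractal in \(\R^2\), satisfying
the one-point intersection condition and with \(V_0\) the vertex set of a
square, such that each of the inequalities
\[
  c_n\ge\mu^n\exp\{n^\theta\},
  \qquad
  c_n\le\mu^n\exp\{-n^\theta\}
\]
holds for infinitely many \(n\).  Its boundary-state partition vector is
unbounded at \(\bc\).
\end{theorem}

Stretched-exponential corrections on fractal lattices are known in the
physics literature for other models, notably branched polymers; see
Dhar~\cite{Dhar}.  Theorem~\ref{thm:sharp} exhibits them for the ordinary
self-avoiding walk.  They cannot occur with fewer than four boundary
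points.

\begin{theorem}
\label{thm:simplex}
Suppose that \(V_0\) is the vertex set of a regular simplex, as is always
the case when \(b\le3\).  Then there are \(A\ge1\) and \(p\ge0\) such that
\[
  A^{-1}n^{-p}\mu^n\le c_n\le u_n\le An^p\mu^n,\qquad n\ge1.
\]
\end{theorem}

Theorem~\ref{thm:simplex} covers the Sierpi\'nski gaskets of all
dimensions and all subdivision levels.  We do not determine the best
\(\theta\) for each individual fractal.  For instance, we do not decide
whether \eqref{eq:poly} holds on the Lindstr\o m snowflake.

The proof of Theorem~\ref{thm:main} starts from a simple observation.  At
\(\bc\), the crossings of \(F_m\) between \emph{some} pair of boundary
vertices have total weight at most one.  Other pairs may have enormous
weight, and this is what happens in Theorem~\ref{thm:sharp}.  The main
step is a surgery which, from a family of long crossings between one
pair, builds a family of comparably long crossings between any other
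pair.  We apply it at a scale and a length at which the desired bound is
violated the most.  This choice makes the cost of the surgery smaller
than its gain, so that all pairs have weight greater than one, a
contradiction.

Several ingredients come from earlier work.  The geometric facts in
Section~\ref{sec:geometry}, and the practice of reflecting paths in the
mirrors of a nested fractal, go back to Lindstr\o m~\cite{Lin}; see also
\cite[Section~5]{Bar} and \cite[Section~2]{QW}.  Localizing a walk at a
logarithmic scale is the method of~\cite{HK}.  The passage from upper
bounds on \(u_n\) to lower bounds on \(c_n\) is due to Qiu and Wang, and
Lemma~\ref{lem:rooting} is a variant of \cite[Proposition~3.3]{QW}.  We
include proofs of all these facts.

Section~\ref{sec:geometry} collects the geometry that we need.
Section~\ref{sec:crossings} relates crossings to walk counts.
Section~\ref{sec:surgery} contains the surgery, and
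Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
Sections~\ref{sec:sharp} and~\ref{sec:simplex} prove
Theorems~\ref{thm:sharp} and~\ref{thm:simplex}; they do not depend on
Sections~\ref{sec:surgery} and~\ref{sec:main}.

\section{Nested fractal graphs}
\label{sec:geometry}

For \(n\ge m\ge0\) and \(\bi\in\cI^{n-m}\), put \(T=\Psi_0^{-n}\Psi_\bi\).
The graph \(T\Psi_0^m(F_m)\) is an isometric copy of \(F_m\), called an
\emph{\(m\)-cell}.  Its \emph{boundary} is \(T(V_0)\), its other vertices
are \emph{interior}, and its \emph{body} is the set \(T(K)\), which
contains all its vertices.  Cells are indexed by their maps \(T\).  The
boundary vertices of \(F_m\) itself are its \emph{terminals}, and a
boundary vertex of any \(m\)-cell is an \emph{\(m\)-vertex}.  Let
\(v_1\le bM\) be the number of vertices of \(F_1\).

\begin{proposition}
\label{prop:cells}
\begin{enumerate}[label=\textup{(\roman*)}]
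\item A ball of radius \(t\) meets the bodies of at most
  \(C(1+t\lambda^{-m})^d\) \(m\)-cells, where \(C\) depends only on the
  fractal.
\item Each point of \(V_0\) lies in exactly one piece of each level, and
  lies on its boundary.  No piece of positive level contains two points
  of \(V_0\).
\item The bodies of two distinct \(m\)-cells meet only in common boundary
  vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
By (NF1), the sets \(T(\mathcal U)\) belonging to distinct \(m\)-cells are
disjoint.  Each contains a ball of radius comparable to \(\lambda^m\),
lying within distance \(O(\lambda^m)\) of every point of \(T(K)\).
Comparing volumes gives (i).

Let \(x\in V_0\) be fixed by \(\Psi_i\).  If \(x\in K_j\) with \(j\ne i\),
then \(x\) lies in \(K_j,K_{ij},K_{iij},\ldots\), and hence in at least
\(n\) pieces of level \(n\), for every \(n\).  This contradicts (i).  By
induction, the only pieces containing \(x\) are the \(K_{i\cdots i}\), and
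\(x\) is the fixed point of the corresponding map.  This proves (ii).

For (iii), write the two cells with the same \(n\) and delete the common
prefix of the two words.  By (NF4), a common point lies on the boundary of
both first-level pieces.  By (ii), applied within each of these, it lies
on the boundary of both cells.
\end{proof}

By (i), there are finite constants \(D_0\) and \(D\) such that every vertex
lies in at most \(D_0\) cells of each level and has degree at most \(D\).
By (iii), a walk with no \(m\)-vertex other than possibly its endpoints
lies in a single \(m\)-cell, and an \((m+1)\)-cell contains exactly
\(v_1\) \(m\)-vertices.  By (ii), for \(m\ge1\) no edge joins two terminals
of \(F_m\).

For \(1\le r\le m\), the \(M^r\) cells of level \(m-r\) which make up
\(F_m\) are its \emph{blocks of depth \(r\)}.  A \emph{chain} from a
terminal \(x\) to a terminal \(y\ne x\) consists of distinct blocks
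\(\Lambda_1,\ldots,\Lambda_t\) of the same depth and distinct vertices
\(x=z_0,\ldots,z_t=y\), with \(z_{j-1}\) and \(z_j\) on the boundary of
\(\Lambda_j\).  Chains exist at every depth: by (NF2) and (iii), the
bipartite incidence graph of the blocks and their boundary vertices is
connected, and we may take a shortest path in it.  By (ii), \(t\ge2\) and
none of \(z_1,\ldots,z_{t-1}\) is a terminal.

Let \(G\) be the group generated by the reflections \(R_{x,y}\) with
\(x,y\in V_0\).  It acts transitively on \(V_0\).  It fixes the barycenter
of \(V_0\) and the directions orthogonal to \(V_0-V_0\), so it acts
faithfully on \(V_0\) and is finite.  By (NF3), after conjugation by
\(\Psi_0^m\) it acts on \(F_m\) by graph automorphisms which permute the
blocks of each depth.  We identify the terminals of \(F_m\) with \(V_0\),
and use the same notation for all these actions.

\begin{lemma}
\label{lem:group}
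\begin{enumerate}[label=\textup{(\roman*)}]
\item For distinct \(x,y\in V_0\), there is a neighbor \(x'\) of \(x\) in
  \(F_0\) such that \(x\) and \(y\) lie strictly on opposite sides of the
  mirror of \(R_{x,x'}\).
\item The graph \(F_0\) is connected, and stays connected when any one
  vertex is deleted.
\item If \(x\) and \(x'\) are neighbors in \(F_0\), then \(G\) is generated
  by \(R_{x,x'}\) and the stabilizer \(G_x\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we need a neighbor \(x'\) of \(x\) with \(|x'-y|<|x-y|\).  We may
assume that \(|x-y|>\delta_0\).  By transitivity \(x\) has a neighbor
\(z\), and we are done unless \(|z-y|\ge|x-y|\).  In that case
\(y'=R_{z,y}(x)\) is a neighbor of \(y\), and
\[
  |x-y'|=\frac{|x-y|^2-|x-z|^2}{|z-y|}<|x-y|.
\]
Take \(x'=R_{x,y}(y')\).

Iterating this inequality shows that \(F_0\) is connected.  Every finite
connected graph has a vertex whose deletion leaves it connected, so (ii)
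follows from transitivity.

Let \(G'\) be the subgroup in (iii).  If \(x''\ne x'\) is another neighbor
of \(x\), then \(R_{x',x''}\in G_x\).  So the orbit \(G'x\) contains all
neighbors of \(x\), and hence all neighbors of each of its points.  Thus
\(G'x=V_0\), and since \(G_x\subset G'\), we get \(G'=G\).
\end{proof}

It follows that every \(F_m\) is connected.  Distinct terminals of \(F_m\)
are at distance at least \(\lambda^m\delta_0\), so \(c_n\ge1\) for all
\(n\).  Hence \(1\le\mu\le D\).

The next lemma says that a walk which crosses a mirror meets its own
image.

\begin{lemma}
\label{lem:mirror}
Let \(m\ge1\), and let \(R=R_{x,y}\), with \(x,y\in V_0\), act on \(F_m\)
with mirror \(H\).  Suppose that a walk in \(F_m\) starts strictly on one
side of \(H\) and ends on \(H\) or on the other side.  Then it contains
two vertices \(v\) and \(Rv\) which are equal or adjacent.
\end{lemma}

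\begin{proof}
We first show that any two distinct points of \(V_0\) lie in a connected
subset of \(K\) which contains no third point of \(V_0\).  In the
intersection graph of the first-level pieces, take a minimal subtree
containing the \(b\) pieces that meet \(V_0\).  Each leaf is one of these
\(b\) pieces.  Deleting a leaf gives a connected set \(K^z\subset K\) with
\(K^z\cap V_0=V_0\setminus\{z\}\) for one \(z\in V_0\).  By symmetry, such a
set exists for every \(z\).  Now join the two given points by a chain of
first-level pieces.  If a piece \(K_i\) of the chain contains a third
point \(z\in V_0\), then \(\Psi_i(z)=z\), and we replace \(K_i\) by
\(\Psi_i(K^z)\).  This removes \(z\) and keeps the two chain vertices of
\(K_i\).  The resulting union is the required set.

If the walk has a vertex on \(H\), we are done.  Otherwise it has an edge
\(vv'\) with endpoints strictly on opposite sides of \(H\).  Take a
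\(0\)-cell of \(F_m\) containing this edge.  By the first paragraph, its
body meets \(H\) at a point which is not a boundary vertex.  This point
also lies in the reflected body, so Proposition~\ref{prop:cells}(iii)
shows that \(R\) maps the cell to itself.  Hence \(|v-Rv|\ge\delta_0\) and
\(|v'-Rv'|\ge\delta_0\), and
\[
  \delta_0=|v-v'|\ge\dist(v,H)+\dist(v',H)\ge\delta_0 .
\]
Equality throughout forces \(v'=Rv\).
\end{proof}

\section{Crossings and walk counts}
\label{sec:crossings}

For \(\beta\ge0\), the \emph{weight} of a family \(\cA\) of walks is
\(Z_\beta(\cA)=\sum_{w\in\cA}e^{-\beta L(w)}\).  Let \(W_m(\beta)\) be the
weight of all walks in \(F_m\), including those of length zero.

\begin{definition}
A \emph{crossing} of a cell is a walk in that cell which joins two
distinct boundary vertices and visits no other boundary vertex.  Let
\(P_m^{xy}(\beta)\) be the weight of the crossings of \(F_m\) from \(x\) to
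\(y\), and put \(P_m(\beta)=\sum_{x\ne y}P_m^{xy}(\beta)\).
\end{definition}

The length \(\ell\) of a crossing of \(F_m\) satisfies
\begin{equation}
  \lambda^m\le\ell<bM^m .
  \label{eq:length}
\end{equation}
Given a chain, choose a crossing of each \(\Lambda_j\) from \(z_{j-1}\) to
\(z_j\).  By Proposition~\ref{prop:cells}, their concatenation is a
crossing of \(F_m\).  This gives the only fact about the critical point
that the proof of Theorem~\ref{thm:main} requires.

\begin{lemma}
\label{lem:critical}
For every \(m\ge0\), we have \(\min_{x\ne y}P_m^{xy}(\bc)\le1\).
\end{lemma}

\begin{proof}
Otherwise, by continuity, \(\min_{x\ne y}P_m^{xy}(\beta)>1\) for some
\(\beta>\bc\).  Chains of depth one have at least two blocks, so this
minimum is at least squared from each level to the next, and tends to
infinity.  But it is at most \(\sum_nu_ne^{-\beta n}\), which is finite by
\eqref{eq:mu}.
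\end{proof}

We next bound all walks in terms of crossings.  Put
\[
  \Pi_k(\beta)=\prod_{j=0}^k\bigl(1+D_0P_j(\beta)\bigr)^{4v_1}.
\]

\begin{lemma}
\label{lem:decomposition}
The walks from a given vertex which visit at most \(2v_1\) \(k\)-vertices
have weight at most \(\Pi_k(\beta)\).  These include all such walks which
lie in a \((k+1)\)-cell, and all such walks of length less than
\(\lambda^{k+1}\).  Consequently, for \(m,n\ge1\),
\begin{equation}
  W_m(\beta)\le bM^m\,\Pi_{m-1}(\beta),
  \qquad
  u_ne^{-\beta n}\le\Pi_{\lfloor\log_\lambda n\rfloor}(\beta).
  \label{eq:decomposition}
\end{equation}
\end{lemma}

\begin{proof}
We claim that a walk with at most \(2v_1\) \(k\)-vertices is a
concatenation of crossings of cells, whose levels are at most \(k\), are
first nondecreasing and then nonincreasing, and take each value at most
\(2v_1\) times.

If the walk has no \(k\)-vertex, then \(k\ge1\) and the walk lies in one
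\(k\)-cell.  It therefore has at most \(v_1\) \((k-1)\)-vertices, and we
use induction on \(k\).  Otherwise cut it at its \(k\)-vertices.  This
gives fewer than \(2v_1\) crossings of level \(k\) and two end parts.  Each
end part has exactly one \(k\)-vertex, at its inner end, and so lies in a
\(k\)-cell.  Cutting it at its \((k-1)\)-vertices gives fewer than \(v_1\)
crossings of level \(k-1\) and a new end part.  We continue down to level
zero, where the end parts have length zero.  This proves the claim.

The level-\(j\) crossings from a given vertex have weight at most
\(D_0P_j(\beta)\).  Summing over the crossings one after another bounds the
total weight by
\[
  \prod_{j=0}^k\Bigl(\sum_{i=0}^{2v_1}(D_0P_j(\beta))^i\Bigr)^2
  \le\Pi_k(\beta).
\]
Finally, a \((k+1)\)-cell has \(v_1\) \(k\)-vertices.  By
\eqref{eq:length}, a walk of length less than \(\lambda^{k+1}\) has at most
one \((k+1)\)-vertex, so it is covered by two \((k+1)\)-cells.
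\end{proof}

The following lemma turns upper bounds on \(u_n\) into lower bounds on
\(c_n\).  Put \(Q=2v_1+1\).

\begin{lemma}
\label{lem:rooting}
There is \(C<\infty\) with the following property.  If \(f\ge0\) is
nondecreasing and \(u_n\le\mu^ne^{f(n)}\) for all \(n\ge0\), then
\[
  c_n\ge C^{-1}n^{-d-2}e^{-2f(Qn)}\mu^n,\qquad n\ge1.
\]
\end{lemma}

\begin{proof}
Let \(w\) be a walk of length \(Qn\) from a fixed vertex, and let \(k\) be
the largest integer such that \(w\) has at least two \(k\)-vertices.  By
\eqref{eq:length}, \(\lambda^k\le Qn\).  As in the preceding proof, \(w\)
has at most \(2v_1\) \(k\)-vertices.  They cut \(w\) into at most \(Q\)
parts, so one part has length at least \(n\).  It lies in a \(k\)-cell and
has an end on the boundary of that cell.  Let \(\eta\) consist of the \(n\)
steps of this part next to that end, read from the boundary vertex.

There are \(O(n)\) choices for \(k\), and \(O(n^d)\) choices for the cell
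and its boundary vertex, by Proposition~\ref{prop:cells}(i).  There are
\(O(n)\) choices for the position and direction of \(\eta\) within \(w\).
Given these, there are at most \(c_n\) choices for \(\eta\), because an
isometry maps the cell to \(F_k\) and the boundary vertex to \(O\).  The
rest of \(w\) consists of two walks issuing from the ends of \(\eta\).
Therefore
\[
  \mu^{Qn}\le u_{Qn}
  \le Cn^{d+2}c_n\max_{i+j=(Q-1)n}u_iu_j
  \le Cn^{d+2}c_n\,\mu^{(Q-1)n}e^{2f(Qn)}.\qedhere
\]
\end{proof}

\section{Surgery on crossings}
\label{sec:surgery}

Let \(m>r\ge1\).  In this section and the next, a \emph{block} is a block
of depth \(r\) in \(F_m\).  Cutting a crossing of \(F_m\) at its
\((m-r)\)-vertices divides it into crossings of blocks, which we call its
\emph{strands}.  Each strand has an interior vertex, and so belongs to a
unique block.  One block contains at most \(b-1\) strands.  Put
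\[
  B=b^2\,\#G .
\]
It will be essential that \(B\) does not depend on \(r\).

\begin{proposition}
\label{prop:surgery}
For every sufficiently large \(r\) there is \(A_r<\infty\) such that, for
every \(m>r\), one can mark at most \(B\) blocks as \emph{special} so that
the following holds.  Let \(0\le\beta\le\log(bD)\) and \(s>0\).  Let
\(\cA\) be a family of crossings of \(F_m\) with \(Z_\beta(\cA)\ge1/2\),
each of which has a strand of length at least \(s\) in a nonspecial block.
Then, for every pair of distinct terminals \(x,y\), the crossings from
\(x\) to \(y\) of length at least \(s/(2\#G+1)\) have weight at least
\(W_m(\beta)^{-A_r}\).
\end{proposition}

\subsection{Assembling walks}

Fix \(r,m,\beta\), and write \(Z=Z_\beta\) and \(W=W_m(\beta)\).  Note that
\(W\) is at least the number of vertices of \(F_m\), and in particular
\(W\ge2\).  In the rest of this section, \(O(1)\) denotes a quantity
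bounded in terms of the fractal and \(r\) alone.  A family of walks in
\(F_m\) is \emph{heavy} if its weight is at least \(W^{-O(1)}\).  We shall
perform only \(O(1)\) operations on heavy families, so all the exponents
stay bounded.

A single edge is a heavy family, since \(e^{-\beta}\ge(bD)^{-1}\).  If a
heavy family is covered by \(W^{O(1)}\) subfamilies, then one of them is
heavy.  Thus we may fix any bounded number of vertices by the pigeonhole
principle.  The third operation is the following counting argument.  A
\emph{subwalk} may be traversed in either direction.

\begin{lemma}
\label{lem:assembly}
Let \(\cA_1,\ldots,\cA_t\) and \(\cF\) be families of walks in \(F_m\).
Suppose that for every \((w_1,\ldots,w_t)\in\cA_1\times\cdots\times\cA_t\),
some walk in \(\cF\) is a concatenation of at most \(q\) subwalks of
\(w_1,\ldots,w_t\).  Then
\[
  Z(\cF)\ge W^{-t(q+2)}\prod_{i=1}^tZ(\cA_i).
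\]
In particular, if \(t,q=O(1)\) and every \(\cA_i\) is heavy, then \(\cF\)
is heavy.
\end{lemma}

\begin{proof}
For each tuple, choose such a walk \(\omega\) and its decomposition into
subwalks of positive length, and assign each subwalk to one \(w_i\)
containing it.  These subwalks are edge-disjoint because \(\omega\) is
self-avoiding.  Removing them from \(w_i\) leaves an ordered list of at
most \(q+1\) walks, possibly of length zero, which we call gaps.

The lengths of \(\omega\) and of all the gaps add up to \(\sum_iL(w_i)\).
Moreover, \(\omega\) and the lists of gaps determine the tuple: the part of
\(w_i\) between two successive gaps is the unique subwalk of \(\omega\)
with the required endpoints.  Hence
\[
  \prod_{i=1}^tZ(\cA_i)
  \le Z(\cF)\,\bigl(W+\cdots+W^{q+1}\bigr)^t
  \le Z(\cF)\,W^{t(q+2)}.\qedhere
\]
\end{proof}

We also need two standard facts about graphs.  An \emph{ear} of a graph
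\(\Gamma\) is a walk of length at least two which meets \(\Gamma\) exactly
in its two endpoints.

\begin{lemma}
\label{lem:graphs}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a connected graph is a union of \(t\) walks, then any two of its
  vertices are joined by a walk which is a concatenation of at most \(t\)
  subwalks of them.
\item Let \(\Gamma\) be a connected graph with some designated pairs of
  vertices.  Suppose that every edge lies on a walk in \(\Gamma\) joining
  a designated pair.  If \(\eta\) is an ear of \(\Gamma\), then some walk
  in \(\Gamma\cup\eta\) joins a designated pair and contains all of
  \(\eta\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a shortest sequence of the given walks in which the first
contains the first vertex, the last contains the second vertex, and
consecutive members meet.  Nonconsecutive members are disjoint.  Follow
each member until it first meets the next.

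For (ii), let \(\zeta\) be a walk in \(\Gamma\) joining the ends of
\(\eta\).  Let \(\omega\) be a walk in \(\Gamma\) which joins a designated
pair and uses an edge of \(\zeta\).  The first and last vertices of
\(\omega\) on \(\zeta\) are distinct.  Replace the part of \(\omega\)
between them by the arc of the cycle \(\zeta\cup\eta\) that contains
\(\eta\).
\end{proof}

\subsection{Changing the endpoints}

We first move the endpoints of a crossing, with no control of its length.

\begin{lemma}
\label{lem:endpoints}
Let \(1\le k\le m\), and suppose that the family of all crossings of
\(F_k\) is heavy.  Let \(x\ne y\) be terminals of \(F_k\), and let \(x^*\)
and \(y^*\) be neighbors of \(x\) and \(y\) in \(F_k\).  Then the crossings
of \(F_k\) with first edge \(xx^*\) and last edge \(y^*y\) form a heavy
family.
\end{lemma}

\begin{proof}
For some terminals \(p\ne p'\), the crossings from \(p\) to \(p'\) form a
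heavy family.  Apply Lemma~\ref{lem:group}(i) to \(p,p'\), and call the
resulting reflection \(R\).  By Lemma~\ref{lem:mirror} and the pigeonhole
principle, there are a vertex \(v\) and a heavy subfamily \(\cF\) such that
all members of \(\cF\) contain \(v\) and \(Rv\), and these two vertices are
equal or adjacent.  The vertex \(v\) is not a terminal.  Indeed, neither
\(p\) nor \(p'\) is on the mirror, and no edge joins two terminals.

For each \(g\in G\), choose any \(w_g\in g\cF\), and let \(w_g^\circ\) be
\(w_g\) with its endpoints deleted.  For each terminal \(z\), let \(C_z\)
be the unique \(0\)-cell of \(F_k\) containing \(z\), with \(z\) deleted.
It is connected by Lemma~\ref{lem:group}(ii), and it contains all
neighbors of \(z\) in \(F_k\).  Let \(\Gamma\) be the union of all the
\(w_g^\circ\) and all the \(C_z\).  It contains no terminal.

The walk \(w_g^\circ\) meets \(C_{gp}\).  So \(w_g^\circ\) and
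\(w_{gh}^\circ\) lie in the same component of \(\Gamma\) for every
\(h\in G_p\).  Also, \(w_g^\circ\) and \(w_{gR}^\circ\) both contain \(gv\).
By Lemma~\ref{lem:group}(iii), \(\Gamma\) is connected.

By Lemma~\ref{lem:graphs}(i), \(x^*\) and \(y^*\) are joined in \(\Gamma\)
by a walk made of \(O(1)\) subwalks of the \(w_g\) and of edges of the
\(C_z\).  Adding \(xx^*\) and \(y^*y\) gives a crossing of the required
kind.  Apply Lemma~\ref{lem:assembly} to the families \(g\cF\) and these
\(O(1)\) single edges.
\end{proof}

\subsection{Keeping a long strand}

\begin{proof}[Proof of Proposition~\ref{prop:surgery}]
\emph{Step 1: the special blocks.}
For each ordered pair of distinct terminals \(x,y\), fix a reflection
\(R=R_{x,x'}\) as in Lemma~\ref{lem:group}(i), and a chain of blocks
\(\Lambda_1,\ldots,\Lambda_t\) from \(x\) to \(y\), with vertices
\(z_0,\ldots,z_t\).  Let \(i\) be the first index for which \(z_i\) is not
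strictly on the same side of the mirror as \(x\).  If \(r\) is large, then
for every \(m\) the blocks containing \(x\) and \(y\) lie strictly on the
sides of \(x\) and \(y\), respectively.  Hence \(1<i<t\).  Declare the
blocks \(g\Lambda_i\), \(g\in G\), to be special.  Over all pairs \(x,y\)
this marks at most \(B\) blocks.

Now let \(\cA\), \(x\) and \(y\) be as in the proposition.  After passing
to a heavy subfamily, we may assume that all members of \(\cA\) have the
same first edge and the same last edge.  Choose one edge of \(F_m\) at each
terminal, including these two, and let \(F^*\) be obtained from \(F_m\) by
deleting all other edges at terminals.  The members of \(\cA\) lie in
\(F^*\).  Since terminals have degree one in \(F^*\), every walk in \(F^*\)
between two terminals is a crossing.

\emph{Step 2: auxiliary crossings.}
By Lemma~\ref{lem:assembly} with one family, the strands of the members of
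\(\cA\) form a heavy family.  Hence so do the crossings of some block, and
therefore those of \(F_{m-r}\).  By Lemma~\ref{lem:endpoints}, in every
block the crossings with any prescribed first and last edges are heavy.
By Lemma~\ref{lem:mirror} and the pigeonhole principle, there is a vertex
\(v\) such that the crossings of \(\Lambda_i\) from \(z_{i-1}\) to \(z_i\)
which contain both \(v\) and \(Rv\) are heavy.

For \(g\in G\), concatenate crossings along the chain
\(g\Lambda_1,\ldots,g\Lambda_t\).  In the first and last blocks, require
the terminal edges of \(F^*\).  In \(g\Lambda_i\), require visits to \(gv\)
and \(gRv\).  These are three different blocks, and \(t\le M^r\), so we
obtain a heavy family \(\cF_g\).  Each member of \(\cF_g\) lies in \(F^*\),
has at most one strand in each block, and contains the \emph{marked
vertices}
\[
  gx,\quad gy,\quad gv,\quad gRv .
\]
The indices \(g\) and \(gR\) share the marked vertex \(gv\).  For
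\(h\in G_x\), the indices \(g\) and \(gh\) share the marked vertex \(gx\).
By Lemma~\ref{lem:group}(iii), we can order \(G\) so that every index after
the first shares a marked vertex with an earlier one.

Take any \(\gamma\in\cA\) and any \(\alpha_g\in\cF_g\), \(g\in G\).  We
shall construct from \(O(1)\) subwalks of these walks a crossing \(\omega\)
which joins \(gx\) to \(gy\) for some \(g\) and has length at least
\(s/(2\#G+1)\).  By Lemma~\ref{lem:assembly}, such crossings then form a
heavy family.  Fixing \(g\) by the pigeonhole principle and applying
\(g^{-1}\) will complete the proof.

\emph{Step 3: shortcuts.}
Choose a strand of \(\gamma\) of length at least \(s\) in a nonspecial
block \(\Lambda\), and let \(\pi\) be this strand with its endpoints
deleted.  All vertices of \(\pi\) are interior vertices of \(\Lambda\).
Let \(\sigma>0\) be their number divided by \(2\#G+1\).  A crossing of
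\(F_m\) which contains at least \(\sigma\) vertices of \(\pi\) has length at
least \(\sigma+1\ge s/(2\#G+1)\).

If \(\alpha_g\) meets \(\pi\), replace the part of \(\alpha_g\) between its
first and last visits to \(\pi\) by the subwalk of \(\pi\) with the same
endpoints.  Call the result \(\alpha_g'\), and put \(\alpha'_g=\alpha_g\)
if \(\alpha_g\) avoids \(\pi\).  Then \(\alpha'_g\) is a crossing in
\(F^*\), it is made of at most three subwalks of \(\alpha_g\) and
\(\gamma\), and it meets \(\pi\) in a possibly empty interval \(I_g\).

Since \(\alpha_g\) has at most one strand in \(\Lambda\), only interior
vertices of \(\Lambda\) have been removed.  Marked vertices are terminals
or lie in special blocks, so none of them is an interior vertex of
\(\Lambda\).  Hence \(\alpha'_g\) still contains its four marked vertices.

If some \(I_g\) has at least \(\sigma\) vertices, take
\(\omega=\alpha'_g\).  Otherwise, deleting all the \(I_g\) from \(\pi\)
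leaves more than \((\#G+1)\sigma\) vertices, in at most \(\#G+1\)
intervals.  So there is a subwalk \(\pi'\) of \(\pi\), with at least
\(\sigma\) vertices, which is disjoint from every \(\alpha'_g\).

\emph{Step 4: a long ear.}
We build a connected graph \(\Gamma\subset\bigcup_g\alpha'_g\), treating
the indices in the order fixed in Step~2.  At each stage \(\Gamma\) will
contain the marked vertices of all indices treated so far, and will
satisfy:
\begin{itemize}
\item[(\(*\))] every edge of \(\Gamma\) lies on a walk in \(\Gamma\) from
  \(gx\) to \(gy\), for some \(g\).
\end{itemize}
Start with \(\Gamma=\alpha'_g\) for the first index.  For each later index
\(g\), the walk \(\alpha'_g\) meets \(\Gamma\) in a marked vertex.  Add the
initial part of \(\alpha'_g\) up to its first vertex in \(\Gamma\), and the
final part from its last vertex in \(\Gamma\).  Joining these two vertices
within the old graph gives a walk from \(gx\) to \(gy\) through all the new
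edges, so (\(*\)) is preserved.  If \(gv\) is not yet in \(\Gamma\), add the
subwalk of \(\alpha'_g\) through \(gv\) which is an ear of \(\Gamma\).  Then
do the same for \(gRv\).  By Lemma~\ref{lem:graphs}(ii), (\(*\)) is again
preserved.

The final graph \(\Gamma\) avoids \(\pi'\).  It contains every terminal,
and in particular both ends of \(\gamma\).  Therefore \(\pi'\) extends
along \(\gamma\) to an ear \(\eta\) of \(\Gamma\).  By
Lemma~\ref{lem:graphs}(ii), there is a walk \(\omega\) in
\(\Gamma\cup\eta\) from some \(gx\) to \(gy\) which contains \(\pi'\).
Since it lies in \(F^*\), it is a crossing, and it has the required length.

It remains to count its subwalks.  The graph \(\Gamma\cup\eta\) was built
from at most \(4\#G+1\) walks, each meeting the earlier ones only in its
own endpoints.  Cutting \(\omega\) at these endpoints divides it into at
most \(8\#G+3\) parts, each a subwalk of \(\gamma\) or of some
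\(\alpha'_g\).  Thus \(\omega\) is made of \(O(1)\) subwalks of \(\gamma\)
and the \(\alpha_g\), as required.
\end{proof}

\section{The stretched-exponential bounds}
\label{sec:main}

Let \(N_m(\ell)\) be the number of crossings of \(F_m\) of length \(\ell\),
and put
\[
  h(m,\ell)=\log N_m(\ell)-\bc\ell,
  \qquad
  \rho=\sqrt\lambda ,
\]
where \(\log0=-\infty\).

\begin{proposition}
\label{prop:excess}
There are \(\xi\in(0,1)\) and \(C_1\in(0,\infty)\) such that
\[
  h(m,\ell)\le C_1\,\ell^{1-\xi}\rho^{\xi m},
  \qquad m\ge0,\quad\ell\ge1.
\]
\end{proposition}

\begin{proof}
We choose the constants in the following order.  Put
\[
  C_0=\frac{4v_1}{\rho-1}+1,
  \qquad
  B'=2bB.
\]
Take \(r\) large enough for Proposition~\ref{prop:surgery}, and so large
that
\[
  \tau:=r\log\rho-\log B'\ge2B'(2C_0+1).
\]
Put \(\kappa=\bigl(2bM^r(2\#G+1)\bigr)^{-1}\).  Finally, choose
\(\xi\in(0,1)\) with
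\begin{equation}
  \xi\tau\le1,
  \qquad
  \xi A_rC_0<\kappa .
  \label{eq:xi}
\end{equation}

Suppose that \(\varphi(j,t)=h(j,t)/(t^{1-\xi}\rho^{\xi j})\) is unbounded
above.  Each level has only finitely many crossings.  So there are pairs
\((m,\ell)\), with \(m\) arbitrarily large, such that
\[
  \varphi(m,\ell)\ge1,
  \qquad
  \varphi(m,\ell)\ge\varphi(j,t)
  \quad\text{for all }j\le m\text{ and }t\ge1.
\]
For such a pair, set
\[
  \delta=\frac{h(m,\ell)}{\ell},
  \qquad
  \beta=\bc+\delta,
  \qquad
  \Theta=\xi\delta\ell .
\]
Then \(N_m(\ell)e^{-\beta\ell}=1\).  Since \(N_m(\ell)\le bD^\ell\), we have
\(\beta\le\log(bD)\).  By \eqref{eq:length}, \(\ell\ge\rho^m\), so
\(\Theta\ge\xi\rho^m\).  In particular, \(m^2=o(\Theta)\).  For \(j\le m\),
the maximality of \((m,\ell)\) gives
\begin{equation}
  \log\bigl(N_j(t)e^{-\beta t}\bigr)
  =h(j,t)-\delta t
  \le\delta t\left[\Bigl(\frac{\ell\rho^{j-m}}{t}\Bigr)^{\xi}-1\right].
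  \label{eq:maximal}
\end{equation}

\emph{The cost of the surgery is small.}
Since \(y^\xi-1\le\xi y\) for \(y>0\), the right-hand side of
\eqref{eq:maximal} is at most \(\Theta\rho^{j-m}\).  Summing over the at
most \(bM^j\) possible lengths gives
\(P_j(\beta)\le bM^j\exp\{\Theta\rho^{j-m}\}\).  By
\eqref{eq:decomposition}, for large \(m\),
\begin{equation}
  \log W_m(\beta)\le\frac{4v_1}{\rho-1}\,\Theta+O(m^2)\le C_0\Theta .
  \label{eq:cost}
\end{equation}

\emph{Very long strands are rare.}
If \(t\ge\ell/B'\), then \(\ell\rho^{-r}/t\le e^{-\tau}\).  Since
\(\xi\tau\le1\), we have \(e^{-\xi\tau}-1\le-\xi\tau/2\).  So
\eqref{eq:maximal} gives
\[
  \log\bigl(N_{m-r}(t)e^{-\beta t}\bigr)
  \le-\frac{\delta\ell}{B'}\cdot\frac{\xi\tau}{2}
  \le-(2C_0+1)\Theta .
\]
A crossing with a strand of length \(t\) is determined by that strand and
the two walks before and after it.  Summing over the block and over \(t\),
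the crossings of \(F_m\) having a strand of length at least \(\ell/B'\)
have weight at most
\[
  M^r\cdot bM^m\cdot e^{-(2C_0+1)\Theta}\,W_m(\beta)^2
  \le bM^{m+r}e^{-\Theta}\le\frac12
\]
when \(m\) is large.

\emph{Every pair has weight greater than one.}
Let \(\cA\) be the family of crossings of \(F_m\) of length \(\ell\) all of
whose strands are shorter than \(\ell/B'\).  We have just shown that
\(Z_\beta(\cA)\ge1/2\).  A member of \(\cA\) has at most \(bB\) strands in
special blocks, and their total length is at most \(bB\ell/B'=\ell/2\).  It
has at most \(bM^r\) other strands, so one of these has length at least
\(\ell/(2bM^r)\).

By Proposition~\ref{prop:surgery}, for all \(x\ne y\) the crossings from
\(x\) to \(y\) of length at least \(\kappa\ell\) have weight at least
\(W_m(\beta)^{-A_r}\) at \(\beta\).  Lowering \(\beta\) to \(\bc\) multiplies
the weight of each of them by at least \(e^{\delta\kappa\ell}\).  By
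\eqref{eq:cost} and \eqref{eq:xi},
\[
  P_m^{xy}(\bc)
  \ge e^{\delta\kappa\ell}\,W_m(\beta)^{-A_r}
  \ge\exp\bigl\{\delta\ell(\kappa-\xi A_rC_0)\bigr\}>1 .
\]
This contradicts Lemma~\ref{lem:critical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\varepsilon>0\).  Proposition~\ref{prop:excess} and the inequality
\(y^{1-\xi}z^\xi\le y+z\) give
\[
  h(j,t)\le\varepsilon t+C_1^{1/\xi}\varepsilon^{1-1/\xi}\rho^j .
\]
Hence
\(P_j(\bc+\varepsilon)\le
bM^j\exp\{C_1^{1/\xi}\varepsilon^{1-1/\xi}\rho^j\}\).
Insert this in the second bound of \eqref{eq:decomposition}.  Since
\(\rho^j\le\sqrt n\) for \(j\le\log_\lambda n\), we obtain
\[
  \log\frac{u_n}{\mu^n}
  \le\varepsilon n+C\varepsilon^{1-1/\xi}\sqrt n+C(1+\log n)^2,
\]
with \(C\) independent of \(\varepsilon\) and \(n\).  Taking
\(\varepsilon=n^{-\xi/2}\) proves the upper bound with
\(\theta=1-\xi/2\).  The lower bound, with the same \(\theta\), follows
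from Lemma~\ref{lem:rooting}.
\end{proof}

\section{Sharpness of the bounds}
\label{sec:sharp}

This section proves Theorem~\ref{thm:sharp}.  In our examples, a walk
between two terminals must follow two winding arms and a nearly straight
part of a ring.  The arms benefit from cells that are easy to turn in,
and the ring suffers from cells that are hard to cross diagonally.  At
\(\bc\) these two effects balance, but each of them grows from one scale
to the next.

\subsection{Geometry and recursions}

Fix an integer \(k\ge18\).  Let \(S\subset\Z^2\) be the union of the
\emph{ring} \(\{u:|u|_\infty=k\}\) and four \emph{arms}.  The arms are the
rotations through multiples of \(\pi/2\) of the set consisting of
\begin{itemize}
\item the \(k\) \emph{connectors} \((k+1+4i,0)\), \(0\le i<k\);
\item the \(k\) \emph{beads} \(\{u:|u-(k+3+4i,0)|_\infty=1\}\), \(0\le i<k\);
\item the \(k\) \emph{outer sites} \((j,0)\), \(5k<j\le6k\).
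\end{itemize}
See Figure~\ref{fig:pattern}.  We regard \(S\) as an induced subgraph of
\(\Z^2\).  It is connected and has maximum degree three, and its four
\emph{tips} \((\pm6k,0)\), \((0,\pm6k)\) have degree one.  Put
\[
  M=\#S=48k,
  \qquad
  \lambda=12k+1,
  \qquad
  \Psi_u(x)=\frac{x+2u}{\lambda},\quad u\in S .
\]
We take \(O=(1,0)\), the fixed point of \(\Psi_{(6k,0)}\).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.27]
\foreach \ang in {0,90,180,270}{
  \begin{scope}[rotate=\ang]
  \foreach \x/\y in {2/-1,2/0,2/1,2/2,3/0,4/0,4/1,4/-1,5/1,5/-1,6/0,6/1,6/-1,7/0,8/0,8/1,8/-1,9/1,9/-1,10/0,10/1,10/-1,11/0,12/0}{
    \draw[fill=blue!25] (\x+.5,\y)--(\x,\y+.5)--(\x-.5,\y)--(\x,\y-.5)--cycle;}
  \end{scope}}
\draw[dashed] (12.5,0)--(0,12.5)--(-12.5,0)--(0,-12.5)--cycle;
\fill[red!65!black] (12.5,0) circle (.22) node[right]{\(O\)};
\end{tikzpicture}
\caption{The first-level squares of the construction, drawn for \(k=2\).}
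\label{fig:pattern}
\end{figure}

Let \(X_m(\beta)\) be the weight of all walks in \(F_m\) from \(O\) to the
opposite terminal.  Let \(Y_m(\beta)\) be the weight of all walks in
\(F_m\) from \(O\) to a fixed one of the two adjacent terminals.  These
walks are allowed to visit the other terminals.

\begin{proposition}
\label{prop:example}
The maps \(\Psi_u\) generate a nested fractal with
\(V_0=\{(\pm1,0),(0,\pm1)\}\) which satisfies the one-point intersection
condition.  We have \(X_0=2e^{-2\beta}\), \(Y_0=e^{-\beta}+e^{-3\beta}\),
and, with \(U_m=X_m^{2k-1}Y_m\),
\begin{equation}
  \begin{aligned}
  X_{m+1}&=2^{2k+1}X_m^{10k-3}Y_m^{8k+4},\\
  Y_{m+1}&=2^{2k}X_m^{8k-2}Y_m^{8k+3}(1+U_m^2).
  \end{aligned}
  \label{eq:recursion}
\end{equation}
\end{proposition}

\begin{proof}
Let \(\Diamond=\{x:|x|_1\le1\}\).  Since \(|u|_1\le6k\) on \(S\), every
\(\Psi_u\) maps \(\Diamond\) into itself, and the four tips give the maps
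fixing the corners of \(\Diamond\).  Two distinct squares
\(\Psi_u(\Diamond)\) and \(\Psi_{u'}(\Diamond)\) meet only if \(u\) and
\(u'\) are neighbors, and then they share exactly one corner.  Hence the
essential fixed points are the corners of \(\Diamond\), and (NF1), (NF4)
and the one-point condition hold.  The connectedness of \(S\) gives (NF2),
and its invariance under the symmetries of the square gives (NF3).  The
graph \(F_0\) is a four-cycle, which gives \(X_0\) and \(Y_0\).

A walk between two terminals of \(F_{m+1}\) passes from one \(m\)-cell to
another only through contact vertices, and uses each at most once.  So its
cells form a trail in \(S\) between two tips.  Since \(S\) has maximum
degree three, this trail repeats no site.  Conversely, on any simple path
in \(S\) between two tips, nonconsecutive sites are not adjacent.  The
walks within its cells may therefore be chosen independently.  A site
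contributes \(X_m\) if the path goes straight through it or if it is a
tip, and \(Y_m\) if the path turns there.

Each bead can be passed in two ways, each with four turns and one straight
site.  An arm thus contributes
\(X_m^{2k}(2X_mY_m^4)^k=2^kX_m^{3k}Y_m^{4k}\).  The path turns on entering
and on leaving the ring.  If it covers \(j\) quarters of the ring, it has
\(j\) further turns and \(j(2k-1)-1\) straight sites there.  The total
contribution is
\[
  \bigl(2^kX_m^{3k}Y_m^{4k}\bigr)^2\,Y_m^2X_m^{-1}\,U_m^j .
\]
Opposite tips have two routes with \(j=2\).  Adjacent tips have one route
with \(j=1\) and one with \(j=3\).  This proves \eqref{eq:recursion}.
\end{proof}

\subsection{The critical orbit}

Put
\[
  a_m=-\log X_m,
  \qquad
  t_m=\log\frac{Y_m}{X_m},
  \qquad
  s_m=-\log U_m=2ka_m-t_m .
\]
Then \(t_0=\log\cosh\beta\), and \eqref{eq:recursion} becomes
\begin{equation}
  a_{m+1}=(18k+1)a_m-(8k+4)t_m-(2k+1)\log2,
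  \qquad
  t_{m+1}=\log\cosh s_m .
  \label{eq:logrecursion}
\end{equation}
In particular \(t_m\ge0\), that is, \(X_m\le Y_m\).  In the notation of
Section~\ref{sec:crossings}, we may take \(D_0=2\), and we have
\(v_1\le192k\) and \(P_m\le12Y_m\).  Hence
\begin{equation}
  \log\Pi_m(\beta)\le768k\sum_{j=0}^m\log\bigl(1+24Y_j(\beta)\bigr).
  \label{eq:Pi-example}
\end{equation}

\begin{lemma}
\label{lem:expansion}
If \(a_m(\beta)\ge0\), then at this value of \(\beta\), for all \(j<m\),
\[
  a_j\ge\tfrac49t_j+\tfrac19\log2,
  \qquad
  s_j\ge t_{j+1}\ge\tfrac k2t_j+1 .
\]
\end{lemma}

\begin{proof}
If \(a_{j+1}\ge0\), then \eqref{eq:logrecursion} gives the first
inequality, and in particular \(a_j>0\).  By downward induction it holds
for all \(j<m\).  It implies
\[
  s_j\ge\Bigl(\frac{8k}9-1\Bigr)t_j+\frac{2k}9\log2>0 .
\]
Now use \(s-\log2\le\log\cosh s\le s\) for \(s\ge0\), and \(k\ge18\).
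\end{proof}

\begin{proposition}
\label{prop:orbit}
At \(\beta=\bc\), for all \(m\ge1\),
\[
  t_m\ge(k/2)^{m-1},
  \qquad
  \log X_m\le-\tfrac49t_m,
  \qquad
  \log Y_m\ge\tfrac13t_m-1 .
\]
\end{proposition}

\begin{proof}
Suppose that \(X_m(\bc)>1\) for some \(m\).  Then \(X_m(\beta)>1\) for some
\(\beta>\bc\).  Since \(Y_j\ge X_j\), \eqref{eq:recursion} gives
\(X_j(\beta)\to\infty\).  This is impossible, because
\(X_j(\beta)\le\sum_nu_ne^{-\beta n}<\infty\).  So \(a_m(\bc)\ge0\) for all
\(m\), and Lemma~\ref{lem:expansion} gives the first two inequalities.  It
also gives \(U_m\le1\), and \(X_0(\bc)<1\) shows that \(\bc>0\).

Next suppose that \(Y_m(\bc)<1/2\) for some \(m\).  Then
\(Y_m(\beta)<1/2\) for some \(\beta\in(0,\bc)\).  If
\(X_j\le Y_j\le1/2\), then \eqref{eq:recursion} gives
\(Y_{j+1}\le2^{2k+1}2^{-(16k+1)}\le1/2\).  So the sequence \(Y_j(\beta)\)
is bounded.  By \eqref{eq:decomposition} and \eqref{eq:Pi-example},
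\(u_ne^{-\beta n}\) grows at most polynomially.  This contradicts
\(u_n\ge\mu^n\).

Therefore, at \(\bc\),
\[
  -\log2\le\log Y_{m+1}\le(2k+1)\log2-(16k+1)a_m+(8k+3)t_m .
\]
It follows that \(a_m\le\frac23t_m+1\), and so
\(\log Y_m=t_m-a_m\ge\frac13t_m-1\).
\end{proof}

\subsection{Large and small walk counts}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that \(\theta>0\).  Choose \(k\ge21000\) so large that
\[
  \theta<\frac{\log(k/2)}{\log(48k)} .
\]
Write \(T_m=t_m(\bc)\).  By Proposition~\ref{prop:orbit},
\begin{equation}
  M^{\theta m}=o(T_m),
  \qquad
  m=o(T_m).
  \label{eq:T}
\end{equation}

\emph{Large counts.}
The walks counted by \(Y_m\) start at \(O\) and have lengths between
\(\lambda^m\) and \(4M^m\).  So for some \(n\) in this range,
\[
  \log\frac{c_n}{\mu^n}
  \ge\log\frac{Y_m(\bc)}{4M^m}
  \ge\tfrac13T_m-O(m).
\]
By \eqref{eq:T}, this exceeds \(n^\theta\) for all large \(m\).  Moreover,
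\(Y_m\) is a sum of a fixed number of coordinates of the boundary-state
partition vector of~\cite{QW}, and \(Y_m(\bc)\to\infty\).  So that vector
is unbounded at \(\bc\).

\emph{Small counts.}
Fix \(m\ge1\).  Since \(X_m(0)>1>X_m(\bc)\), there is
\(\beta_m\in(0,\bc)\) with \(X_m(\beta_m)=1\).
Lemma~\ref{lem:expansion} applies at \(\beta_m\).  Let \(d_j^X\) and
\(d_j^Y\) be the least lengths of the walks counted by \(X_j\) and \(Y_j\),
and put \(n=kd_m^X\).  We bound \(c_ne^{-\beta_mn}\) from above and
\(\bc-\beta_m\) from below.

The root \(O\) lies in the tip cell of an arm of \(F_{m+1}\).  The \(k\)
outer sites of that arm form a straight row of \(m\)-cells, joined at
opposite corners.  A walk from \(O\) needs more than \(n\) steps to leave
this row.  Hence a walk of length \(n\) from \(O\) consists of \(i<k\) walks
counted by \(X_m\), followed by a walk inside one \(m\)-cell.  Since
\(X_m(\beta_m)=1\), Lemma~\ref{lem:decomposition} gives
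\[
  c_ne^{-\beta_mn}\le k\,\Pi_{m-1}(\beta_m).
\]
At \(\beta_m\), Lemma~\ref{lem:expansion} gives \(Y_j\le e^{t_j}\) for
\(j<m\), and \(\sum_{j<m}t_j\le3t_m/k\).  Also
\(0<s_{m-1}(\beta_m)\le s_{m-1}(\bc)\), because \(U_{m-1}\) decreases in
\(\beta\).  Thus \(t_m(\beta_m)\le T_m\), and \eqref{eq:Pi-example} yields
\begin{equation}
  \log c_n-\beta_mn\le2304\,T_m+O(m).
  \label{eq:small1}
\end{equation}

Let \(\ell_j^X=-\partial_\beta\log X_j\) and
\(\ell_j^Y=-\partial_\beta\log Y_j\) be the mean lengths at \(\beta_m\).
Differentiating \eqref{eq:recursion} gives
\[
  \begin{aligned}
  \ell^X_{j+1}&=(10k-3)\ell_j^X+(8k+4)\ell_j^Y,\\
  \ell^Y_{j+1}&\le(1+U_j^2)\bigl((8k-2)\ell_j^X+(8k+3)\ell_j^Y\bigr).
  \end{aligned}
\]
The least lengths satisfy the same relations, with equality and without
the factor \(1+U_j^2\).  At level zero, \(\ell_0^X=d_0^X\) and
\(\ell_0^Y\le3d_0^Y\).  For \(j<m\), Lemma~\ref{lem:expansion} gives
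\(s_j\ge t_{j+1}\ge j+1\).  Therefore
\[
  \ell_m^X\le3d_m^X\prod_{j\ge1}(1+e^{-2j})\le4d_m^X .
\]
Since \(\log X_m\) is convex in \(\beta\) and vanishes at \(\beta_m\),
Proposition~\ref{prop:orbit} gives
\begin{equation}
  4d_m^X(\bc-\beta_m)\ge-\log X_m(\bc)\ge\tfrac49T_m .
  \label{eq:small2}
\end{equation}

Combining \eqref{eq:small1} and \eqref{eq:small2}, we obtain
\[
  \log\frac{c_n}{\mu^n}
  \le-\Bigl(\frac k9-2304\Bigr)T_m+O(m)\le-T_m
\]
for all large \(m\).  As \(\lambda^m\le n\le4kM^m\), \eqref{eq:T} shows that
the right-hand side is below \(-n^\theta\) for all large \(m\).
\end{proof}

\section{Polynomial bounds}
\label{sec:simplex}

The examples of Section~\ref{sec:sharp} exploit two inequivalent kinds of
terminal pairs.  When all pairs are equivalent, Lemma~\ref{lem:critical}
controls every crossing weight at once.

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
If \(b=3\), then each \(R_{x,y}\) fixes the third point of \(V_0\), so
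\(V_0\) is an equilateral triangle.  The case \(b=2\) is trivial.

If \(V_0\) is a regular simplex, then \(R_{x,y}\) acts on \(V_0\) as the
transposition of \(x\) and \(y\).  Hence \(G\) is transitive on ordered
pairs of distinct terminals, and \(P_m^{xy}\) does not depend on the pair.
By Lemma~\ref{lem:critical}, \(P_m^{xy}(\bc)\le1\) for all \(m\) and all
\(x\ne y\).  Now \eqref{eq:decomposition} gives
\[
  u_n\le\mu^n\,(1+D_0b^2)^{4v_1(1+\log_\lambda n)},
\]
which is the upper bound.  The lower bound follows from
Lemma~\ref{lem:rooting}.
\end{proof}

\begin{remark}
By \cite[Remark~4.7]{QW}, the boundary-state partition vector is bounded
exactly when the weights \(P_m^{xy}\) are.  Thus, within the setting
of~\cite{QW}, the hypothesis of \cite[Theorem~2(ii)]{QW} always holds for a
simplex boundary, and can fail for a square boundary.
\end{remark}

\end{document}
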